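\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\numberwithin{equation}{subsection}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Cone points in the minimal stratum]{Dickson curves and Teichm\"uller curves:\\
cone points and an area gap in the minimal stratum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on an algebraically primitive Teichm\"uller curve in a non-hyperelliptic component of $\cH(2g-2)$, $g\neq4$, every cone point has order three. For $g\ge5$ its hyperbolic area is therefore at least $\frac{4\pi}{3}(2g-1)$. Together with Lee's work on the hyperelliptic component, this shows that the regular polygons give the only infinite family of algebraically primitive curves of bounded area in the minimal strata of genus at least three.

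The proof goes through a converse to Wright's theorem on real multiplication of Hecke type, and through a characterization of Veech-Ward-Bouw-M\"oller curves by a single cone point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A translation surface $(X,\omega)$ of genus $g$ whose Veech group is a lattice generates a \emph{Teichm\"uller curve} in moduli space. The trace field of the lattice has degree at most $g$, and when the degree equals $g$ the curve is called \emph{algebraically primitive}. Each genus $g\ge3$ contains only finitely many such curves \cite{EFW}, but that theorem is ineffective and treats one genus at a time. The known examples with $g\geq 3$ come from regular polygons and from two sporadic triangles. Wright showed that the Veech-Ward-Bouw-M\"oller curves $\T(n,m)$ supply no others \cite[Theorem 1.7]{W}.

This paper gives restrictions that hold in all genera at once for the minimal stratum $\cH(2g-2)$, where $\omega$ has a single zero. Lee has recently settled the hyperelliptic component: for $g\ge5$, its algebraically primitive curves are generated by the regular $4g$--gon or the double regular $(2g+1)$--gon \cite[Theorem 1.1]{L}. We treat the other components.

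\textbf{Cone points.} Every known algebraically primitive curve with $g\ge3$ has a cone point of order at least five. Our first result excludes such points.

\begin{thm}\label{T:cone}
Let $(X,\omega)$ generate an algebraically primitive Teichm\"uller curve in a non-hyperelliptic component of $\cH(2g-2)$, with $g\ne4$. Then every nontrivial element of finite order in its Veech group has order three.
\end{thm}

Genus four is a true exception. The triangle with angles $(\pi/5,\pi/3,7\pi/15)$ unfolds to an algebraically primitive surface in $\cH(6)$ with a rotation of order fifteen.

\textbf{An area gap.} The curves generated by regular polygons have hyperbolic area less than $2\pi$. Any other example must be far larger.

\begin{thm}\label{T:gap}
Let $\T$ be an algebraically primitive Teichm\"uller curve in $\cH(2g-2)$, $g\ge5$. Either $\T$ is generated by the regular $4g$--gon or the double regular $(2g+1)$--gon, or its area is a positive integer multiple of $\frac{4\pi}{3}(2g-1)$.
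\end{thm}

\begin{cor}
For every $A$, apart from those of regular and double regular polygons, the union of the strata $\cH(2g-2)$, $g\ge3$, contains only finitely many algebraically primitive Teichm\"uller curves of area at most $A$.
\end{cor}

\begin{proof}
Theorem \ref{T:gap} bounds the genus, and \cite{EFW} applies in each genus.
\end{proof}

There is also a consequence for billiard tables with any number of sides. Suppose that a rational polygon unfolds to a non-hyperelliptic algebraically primitive Veech surface in $\cH(2g-2)$, $g\neq4$. The unfolding has a rotation whose order is the common denominator of the angles, so all the angles are multiples of $\pi/3$.

\textbf{Real multiplication of Hecke type.} The next two theorems do not assume algebraic primitivity. Let $(X,\omega)\in\cH(2g-2)$ be a Veech surface with an automorphism $r$ of prime order $\ell\ge5$, such that $r^*\omega\in\bC\omega$ and $X/\langle r\rangle$ has genus zero. Then $r$ fixes the zero of $\omega$, which we call $\infty$, and has the same derivative at all its other fixed points. Hence
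\[
X:\ x^\ell=b(y),\qquad \omega=x\,dy/b(y),
\]
where $b$ is squarefree of degree $m$ prime to $\ell$, and $2g=(\ell-1)(m-1)$. If $m=2$ this is the double regular $\ell$--gon, so we assume $m\ge3$.

The operator $\Theta=r^*+(r^*)^{-1}$ gives real multiplication on the Jacobian of $X$. We say that it \emph{persists} if its flat continuation preserves $H^{1,0}$ over the whole Teichm\"uller disc. Let $D_n$ be the Dickson polynomial, defined by $D_n(\xi+\xi',\xi\xi')=\xi^n+\xi'^n$.

\begin{thm}\label{T:hecke}
If $\Theta$ persists, then every Riemann surface on the Teichm\"uller curve has an equation
\[
D_\ell(x,a(y))=b(y),\qquad \deg b=m,\quad \deg a<2m/\ell .
\]
The real multiplication is of Hecke type: $\Theta$ comes from the rotations of the dihedral cover of the $y$--line obtained by adjoining $\xi$, where $x=\xi+a/\xi$.
\end{thm}

Wright proved that the real multiplication on $\T(n,m)$ is of Hecke type because of how these curves are constructed \cite[Theorem 1.3]{W}. Here the Galois cover is instead produced from the real multiplication.

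\textbf{Recognizing $\T(\ell,m)$.} We call a Teichm\"uller curve \emph{totally split} if, over a finite cover, $H^1$ is a direct sum of real rank two variations of Hodge structure, each with nontrivial unipotent monodromy at every cusp. Algebraically primitive curves are totally split. The corresponding decomposition for $\T(n,m)$ is \cite[Lemma 3.4]{W}.

\begin{thm}\label{T:BM}
Suppose that $\Theta$ persists. Suppose also that $2m<\ell$, or that the curve is totally split and $(\ell,m)\ne(5,3)$. Then $(X,\omega)$ generates $\T(\ell,m)$.
\end{thm}

\textbf{What remains open.} These results fall short of a classification. They leave open the possibility of algebraically primitive curves of large area whose cone points, if any, all have order three. They do not address strata with several zeros, or classify cone points of order five in genus four.

\textbf{Notes and references.} The closest earlier work is \cite{L}. Finiteness in a fixed genus was studied in \cite{MW,BHM,EFW}, and cone points on the infinite families in genus two, three and four in \cite{Mu,TZ}.

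Dickson equations are a known source of real multiplication \cite{TTV,S,GS}, and the notion of Hecke type is Ellenberg's \cite{E}. In Section \ref{S:constant} we compare the Harder-Narasimhan filtration of Yu-Zuo \cite{YZ} with the eigenform splitting, an idea taken from \cite{BHM,L}. Mirzakhani-Wright obtained obstructions by differentiating the period matrix at a cyclic cover \cite{MiW}. We need higher derivatives as well, which appear as analogues of Grunsky coefficients. Lemma \ref{L:moser} is Moser's argument, and Lemma \ref{L:wave} is a Legendre transform of the kind familiar from Whitham theory.

\section{Key ideas for the study of cone points}\label{S:ideas}

We introduce the two main tools, and then deduce Theorems \ref{T:cone} and \ref{T:gap} from the results of the later sections.

\subsection{Dickson curves.}\label{SS:dickson}
Put $\rho=2g-1=\ell m-\ell-m$. Consider the curve
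\begin{equation}\label{E:model}
D_\ell(x,a(y))=b(y),\qquad a=\sum_j a_jy^j,\quad b=y^m+\sum_{j\le m-2}b_jy^j .
\end{equation}
Write $x=\xi+\xi'$ and $a=\xi\xi'$, so that $b=\xi^\ell+\xi'^\ell$. Set
\[
\Pi=b^2-4a^\ell=(\xi^\ell-\xi'^\ell)^2,\qquad
\omega_i=\frac{\xi^i-\xi'^i}{\xi^\ell-\xi'^\ell}\,dy,\qquad \omega=\omega_1 .
\]
On a smooth affine curve \eqref{E:model}, $\omega=\ell\,dy/\partial_xD_\ell$ has no zeros, and the $y^j\omega_i$ with $1\le i\le\ell$ form a basis of the regular forms.

Give $x$ weight $m$ and $y$ weight $\ell$. Then $a_j$ has weight $2m-j\ell$ and $b_j$ has weight $(m-j)\ell$. We call \eqref{E:model} a \emph{Dickson curve} if $\deg a<2m/\ell$, that is, if only coefficients of positive weight occur.

A Dickson curve has arithmetic genus $g$ and one smooth point $\infty$ at infinity, with local parameter $t=y^{-1/\ell}$. The monomials $x^iy^j$, $i<\ell$, have distinct pole orders there, and these fill the semigroup generated by $\ell$ and $m$. The $g$ positive integers outside this semigroup are the \emph{gaps}. They are the positive numbers of the form $m\ell-im-(j+1)\ell$ with $i\ge1$ and $j\ge0$, and this number is the order at $\infty$ of the primitive of $y^j\omega_i$.

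Near $\infty$, we take $\xi$ to be $t^{-m}$ times a series in $t^\ell$. For a primitive $\ell$th root of unity $\zeta$, put
\[
(\Theta\phi)(t)=\phi(\zeta t)+\phi(\zeta^{-1}t),\qquad \vartheta_s=\zeta^s+\zeta^{-s}.
\]
Both $y^j(\xi^i+\xi'^i)$ and $y^j\omega_i$ are eigenvectors with eigenvalue $\vartheta_{im}$. So $\Theta$ preserves regular functions and regular forms. It is the Hecke operator of the dihedral cover, and at $a=0$ it equals $r^*+(r^*)^{-1}$ for the right choice of $\zeta$.

If coefficients of negative weight are allowed, then \eqref{E:model} describes \emph{every} formal deformation of $(X\setminus\infty,\omega)$ on which $\omega$ remains an eigenform. Theorem \ref{T:hecke} is proved by showing that a coefficient of negative weight prevents $\Theta$ from preserving the holomorphic forms.

\subsection{A wave equation.}
The periods of $\omega$ are linear in a suitable coordinate $\tau$ on the Teichm\"uller disc. When the periods of a second form satisfy a second order equation, the branch points of the ratio of the two forms move in a constrained way.

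\begin{lem}\label{L:wave}
On a family of compact Riemann surfaces over a disc, let $dz$ and $du=f\,dz$ be holomorphic forms, with $f$ nonconstant on fibers and with $z,u$ vanishing along a section. Suppose that the periods of $dz$ satisfy $\ddot c=0$ and those of $du$ satisfy $\ddot c=-Q(\tau)c$. Let dots denote $\tau$--derivatives at fixed $f$. Then
\[
\Sigma=(f\ddot z-\ddot u-Qu)/z_f
\]
is a single valued meromorphic function, and
\begin{equation}\label{E:wave}
\ddot z=(\Sigma z_f)_f+Qfz_f .
\end{equation}
On a generic fiber, $\Sigma$ is regular wherever $f\ne\infty$ and $dz\ne0$. If such a point is a critical point of $f$, with critical value $e(\tau)$, then $\Sigma=\dot e^2$ there.
\end{lem}

\begin{proof}
Adding periods to $z$ and $u$ leaves the numerator unchanged. Differentiating it and using $u_f=fz_f$ gives \eqref{E:wave}. Regularity is clear where $df\neq0$.

Near a point of ramification index $n$, the function $S=fz-u$ satisfies $S_f=z$. It is therefore an affine function of $f$ plus a series in the powers $(f-e)^{1+i/n}$, $i\ge1$. Hence $\ddot S=\dot e^2z_f+O(1)$. The numerator is $\ddot S-Qu$, and $z_f$ has a pole.
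\end{proof}

\subsection{From $\T(\ell,m)$ to the main theorems.}
We use the following results of M\"oller \cite[Section 2]{M}. On an algebraically primitive curve with trace field $K$, there is an identification $H^1(X,\bQ)\cong K^2$ under which affine maps act $K$--linearly. The real embeddings of $K$ split $H^1$ into rank two variations of Hodge structure. One of them is spanned by the real and imaginary parts of $\omega$, and the others are its Galois conjugates.

It follows that the curve is totally split and that an affine map is determined by its derivative. An element $r$ of finite order $n>1$ is an automorphism of some surface in the disc. All its eigenvalues on $H^1$ are primitive $n$th roots of unity, so $X/\langle r\rangle$ has genus zero. Also $r^*+(r^*)^{-1}\in K$, so this operator persists.

One order needs a separate computation, which we postpone to Section \ref{S:nine}.

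\begin{prop}\label{P:nine}
The Veech group of an algebraically primitive Veech surface in $\cH(2g-2)$ has no element of order nine.
\end{prop}

\begin{proof}[\textbf{\emph{Proof of Theorem \ref{T:cone}.}}]
An element of order two would be a hyperelliptic involution fixing the zero, which is excluded. By Proposition \ref{P:nine}, it remains to rule out an element of prime order $\ell\ge5$.

Given one, we have $m\ge3$ because the component is not hyperelliptic, and $(\ell,m)\ne(5,3)$ because $g\ne4$. By Theorem \ref{T:BM} the curve is $\T(\ell,m)$. But $\T(\ell,m)$ is not algebraically primitive when $\ell,m\ge3$ \cite[Theorem 1.7]{W}.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem \ref{T:gap}.}}]
By \cite{L} we may assume that the component is not hyperelliptic. Then $-I$ is not in the Veech group, and all cone points have order three.

Let $P$ generate the stabilizer of a cusp. The stable curve there is irreducible and rational with $g$ nodes, and $P$ acts on the span of the $g$ vanishing cycles by $\pm1$. Consider the induced automorphism of the stable curve. If the sign is $+$, it fixes all $2g$ preimages of the nodes and is trivial. If the sign is $-$, it is an involution exchanging the two ends of each cylinder. It then extends over each cylinder as a rotation by $\pi$, which would put $-I$ in the Veech group.

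So $P$ is a multitwist, and the stable family extends over the cusp with no orbifold structure. The cotangent line $N$ at the zero of $\omega$ therefore has degree in $\frac13\bZ$. Now $N^\rho$ is the line bundle spanned by $\omega$, whose square is the log canonical bundle of $\T$ \cite{M}. Thus the area is $-2\pi\chi(\T)=4\pi\rho\deg N$.
\end{proof}

\section{Real multiplication of Hecke type}\label{S:formal}

From here through Section \ref{S:constant}, we assume that $\Theta$ persists. In this section we work over $\bC[[\tau]]$, with $\tau=0$ at the cone point and $[\omega_\tau]=[\omega]+\tau[\bar\omega]$.

\begin{lem}\label{L:moser}
Let $\omega$ be a nowhere zero form on a smooth affine curve. Two formal deformations of this pair with the same de Rham class are isomorphic, by a map that is the identity modulo $\tau$. The isomorphism can be changed so as to add any element of $\tau\bC[[\tau]]$ to a primitive of the form.
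\end{lem}

\begin{proof}
An isomorphism modulo $\tau^n$ lifts to an isomorphism of curves modulo $\tau^{n+1}$, since the curve is smooth and affine. The two forms then differ by $\tau^nd\phi$, and the vector field $\tau^n\phi/\omega$ removes the difference. For the last claim, flow along the vector field $1/\omega$.
\end{proof}

\begin{lem}\label{L:param}
With the section $\infty$ removed, the formal Teichm\"uller disc is isomorphic to a curve \eqref{E:model} with $\deg a\le m-2$ and $a\equiv0$ modulo $\tau$. The operator $\Theta$ of Section \ref{SS:dickson} induces the flat continuation of $r^*+(r^*)^{-1}$.
\end{lem}

\begin{proof}
The operator $\Theta$ commutes with $d$ and with differentiation of the parameters at fixed $y$, so it is flat. Hence the class of $\omega$ on \eqref{E:model} stays in the sum of the eigenspaces of $r^*$ that contain $\omega$ and $\bar\omega$. Each of these has dimension $m-1$.

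At $a=0$, the derivatives of $\omega$ with respect to $b_j$ and $a_j$ are nonzero multiples of
\[
y^jx\,dy/b^2\quad\text{and}\quad y^jx^{-1}dy/b,\qquad 0\le j\le m-2 .
\]
An exact combination of the first kind would be $d(Gx/b)$, and one of the second kind would be $d(G/x)$, for some polynomial $G(y)$. If $G\ne0$, these have numerators of degree $\deg G+m-1$, because $\ell\nmid m$. So the classes above are bases of the two eigenspaces. By the inverse function theorem we can solve $[\omega]=[\omega_\tau]$ for $(a,b)$, and Lemma \ref{L:moser} applies.
\end{proof}

\begin{lem}\label{L:gaps}
If $c=j\ell-2m\ge3$ and $j\le m-2$, then $c=o+o'$ for gaps $o,o'$ with $\vartheta_o\ne\vartheta_{o'}$.
\end{lem}

\begin{proof}
Since $\ell\nmid c$, it is enough to have $o\not\equiv o'$ modulo $\ell$.

Suppose $c<\ell$. A positive integer below $\ell$ is a gap unless $m$ divides it. Take $(1,c-1)$ if $m\nmid c-1$, and $(2,c-2)$ otherwise. The second pair has equal entries only if $c=4$ and $m=3$. But $m=3$ forces $c=\ell-6$, which is odd.

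Suppose $c>\ell$, and put $j_0=\lceil2m/\ell\rceil$. Then $m\ge j+2\ge j_0+3$, which gives $m(\ell-3)>2\ell$. Let $i=(\ell+1)/2$, $i'=(\ell+3)/2$ and $h_i=\lfloor m(\ell-i)/\ell\rfloor$. Then $h_i,h_{i'}\ge1$ and
\[
h_i+h_{i'}\ge m-j_0-1\ge m-j\ge2 .
\]
Choose $1\le n\le h_i$ and $1\le n'\le h_{i'}$ with $n+n'=m-j$. Take $o=m\ell-im-n\ell$ and $o'=m\ell-i'm-n'\ell$.
\end{proof}

\begin{prop}\label{P:formal}
In Lemma \ref{L:param}, $\deg a<2m/\ell$.
\end{prop}

\begin{proof}
We expand everything in $\bC((t))[[\tau]]$. Let $z$ be the primitive of $\omega$ that vanishes along the section $\infty$ of the compact family. Define a local parameter $w$ along that section by $z=-\frac\ell\rho w^\rho$, with $w=t+\cdots$ at $\tau=0$. By Lemma \ref{L:moser}, we may assume that $z$ has no constant term as a series in $t$.

\emph{Step 1: initial forms.} Suppose that $a_j\ne0$ for some $j>2m/\ell$. Let $\mu>0$ be the minimum of $\ord_\tau(a_j)/(j\ell-2m)$ over such $j$, and give $\tau^it^s$ the valuation $i+\mu s$. The \emph{initial form} of a series is the sum of its terms of least valuation, with $\tau$ set to $1$. It is a Laurent series in $1/t$, and its \emph{degree} is the highest power of $t$ that occurs.

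The initial form of $b$ is $t^{-\ell m}$. That of $a$ is $t^{-2m}E$, where $E$ is a nonzero polynomial in $1/t$. The top term of $E$ is a multiple of $t^{-c}$, where $c=j\ell-2m$ for some $j\le m-2$, so $0<c<\rho$. The initial form of $\omega$ is $-\ell t^{\rho-1}(1-E+O(E^\ell))\,dt$. Hence that of $w$ is
\begin{equation}\label{E:W}
W=t\bigl(1+\beta t^{-c}+O(t^{-c-4})\bigr)^{1/\rho},\qquad\beta\ne0 .
\end{equation}
The initial form of $x^iy^j$ has degree $-im-j\ell$.

\emph{Step 2: holomorphic forms.} Let $U$ be the $g$--dimensional $\bC((\tau))$--space of primitives, vanishing at $\infty$, of the holomorphic forms on the compact family. Its elements are power series in $w$. So their initial forms are polynomials in $W$ with no constant term. For $u,u'\in U$ we have
\begin{equation}\label{E:res}
\Res\,x^iy^j\,du=0,\qquad \Res\,(\Theta u)\,du'=0 .
\end{equation}
The first identity is the residue theorem. The second residue is the cup product of $\Theta[du]$ and $[du']$, which vanishes because both classes are holomorphic. The same identities hold for initial forms.

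By the first identity, the initial form of a nonzero $u\in U$ has degree equal to a gap. So the map sending $u$ to its coefficients of $w^o$, with $o$ running over the gaps, is injective and therefore bijective. The preimages of the coordinate vectors show that every gap occurs as a degree.

\emph{Step 3: the contradiction.} Suppose $c\ge3$, and take $o,o'$ from Lemma \ref{L:gaps}. By \eqref{E:W}, $\Res\,(\Theta W^s)\,dW^{s'}$ vanishes when $s+s'<c$, while
\[
\Res\,(\Theta W^o)\,dW^{o'}=\frac{oo'\beta}{\rho}(\vartheta_{o'}-\vartheta_o)\ne0 .
\]
So elements of $U$ whose initial forms have degrees $o$ and $o'$ violate \eqref{E:res}.

Suppose $c\le2$. Then $1$ and $c+1$ are gaps; note that $c=2$ forces $\ell\mid m+1$ and so $m\ge4$. Since $\vartheta_1=\vartheta_{-1}$, \eqref{E:W} gives
\[
(\Theta-\vartheta_1)W=\text{const}+(\vartheta_{c+1}-\vartheta_1)\gamma\,t^{-c-1}+O(t^{-c-2}),
\]
where $\gamma=\binom{1/\rho}{3}\beta^3$ if $c=1$ and $\gamma=\binom{1/\rho}{2}\beta^2$ if $c=2$. The displayed coefficient is nonzero because $\ell\ge5$. If $R$ is a polynomial in $W$ of degree $c+1$, then $\Res\,W\,dR=0$, so $\Res\,(\Theta W)\,dR\ne0$. This again violates \eqref{E:res}.
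\end{proof}

\section{The Dickson model over the whole curve}\label{S:global}

\subsection{Modular forms.}
The flat integral Hodge endomorphisms over the Teichm\"uller disc form a lattice with an invariant positive definite form. So $\Theta$ is single valued on a finite cover of the Teichm\"uller curve. Choose such a cover $C$, without cone points, whose cusps are generated by multitwists. Extend the family to a stable family over $\bar C$. Every component of a cusp fiber contains a zero of $\omega$, so these fibers are irreducible.

Let $N$ be the cotangent line along $\infty$. As in the proof of Theorem \ref{T:gap}, $N^{2\rho}$ is the log canonical bundle of $C$. A \emph{modular form of weight $j$} is a section of $N^j$ over $\bar C$. We use the local parameter $w$ with $z=-\frac\ell\rho w^\rho$ to trivialize $N$.

\begin{prop}\label{P:global}
The stable family with $\infty$ removed is a family of Dickson curves. The coefficients $a_j$ and $b_j$ are modular forms of the weights given in Section \ref{SS:dickson}.
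\end{prop}

This contains Theorem \ref{T:hecke}.

\begin{proof}
By Proposition \ref{P:formal}, formally near the cone point we have $x=w^{-m}+\cdots$ and $y=w^{-\ell}+\cdots$. The forms $x\omega=\omega_2$ and $y\omega$ are holomorphic. Look at the pole orders of $y^j\omega_i/\omega$ for $i=2,\ell-2$ and for $i=1,\ell-1$. They show that $x\omega$ and $y\omega$ are determined by their $\Theta$--eigenvalues and leading terms, except that a constant can be added to $y$. The condition $b_{m-1}=0$ fixes that constant.

These are linear conditions over the function field of $\bar C$. So $x$ and $y$ extend meromorphically to the whole family, and the $a_j,b_j$ are meromorphic modular forms. We must show that they have no poles.

Near any point of $\bar C$, a fixed disc $|w|<\epsilon$ embeds in every fiber. If the coefficients were unbounded there, we could rescale $(x,y,\omega)$ along a sequence so that the equations converge to a Dickson curve with $(a,b)\ne(0,y^m)$. The radius of the embedded disc then tends to infinity. As $y$ has degree $\ell$ and $x$ is integral over $\bC[y]$, both are uniformly bounded outside a fixed small disc about $w=0$. They therefore converge to polynomials in $s=1/w$ of degrees $m$ and $\ell$. These parametrize the limit curve birationally, with $z=-\frac\ell\rho s^{-\rho}$.

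As functions of $y$, the $\ell$ branches of $z$ are $\zeta^jz_++\zeta^{-j}z_-$, where
\begin{equation}\label{E:zpm}
z_+=\int_\infty\frac{\xi\,dy}{\xi^\ell-\xi'^\ell},\qquad z_-=-\int_\infty\frac{\xi'\,dy}{\xi^\ell-\xi'^\ell}.
\end{equation}
Any two branches span all the others. Since $z$ has a pole at $s=0$, at most one branch stays bounded as $y\to y(0)$. So $y(s)$ has ramification index at least $\ell-1$ at $s=0$. Its monodromy is dihedral and contains no $(\ell-1)$--cycle, so $y=s^\ell+y_0$.

Now $z$ is $t^\rho$ times a series in $t^\ell$, which forces $z_-=0$ and $a=0$. From $\omega=dy/x^{\ell-1}$ we get $x=s^m$. So $b=(y-y_0)^m$ and $y_0=0$, a contradiction.

Thus $x$ and $y$ are defined on every fiber, with poles only at $\infty$ of orders $m$ and $\ell$. By Riemann-Roch, the monomials $x^iy^j$, $i<\ell$, form a basis of the coordinate ring of each affine fiber.
\end{proof}

\subsection{Cusps.}\label{SS:cusps}
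At a cusp, let $q=e^{2\pi i\tau}$ be the local coordinate. The family is obtained from the stable curve by plumbing each node $e$ in flat coordinates, with parameter a constant times $q^{k_e}$. This leaves $\omega$ and $w$ unchanged. Put $k=\min k_e$.

Choose a $\Theta$--invariant real Lagrangian containing the vanishing cycles. A holomorphic form with fixed periods on this Lagrangian depends holomorphically on the plumbing parameters. So do its other periods, apart from their logarithmic terms \cite[Chapter III]{F}. These quantities are therefore constant modulo $q^k$. The $\Theta$--eigenspaces are spanned by such forms. It follows that the expansions of $x$ and $y$ in $w$, and the coefficients $a_j,b_j$, are \emph{constant modulo $q^k$}.

\begin{lem}\label{L:cusp}
On a cusp fiber, each root of $\Pi$ is of one of three kinds:
\begin{itemize}
\item a simple root;
\item a \emph{node value}: a double root with $a\ne0$. It lies under $(\ell-1)/2$ nodes, and for each of them $k_e$ is the order in $q$ of the squared difference of the two nearby roots;
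\item a \emph{rotation value}: a double root where $a$ vanishes and $b$ has a simple root.
\end{itemize}
Summing over all nodes of all cusps, $\sum k_e=2g\ell m\deg N$.
\end{lem}

\begin{proof}
Over a root with $a\ne0$, the sheets meet in $(\ell-1)/2$ pairs. Each pair has local equation $X^2=\Pi$, so the root is at most double. Over a root with $a=0$, the only point is $x=0$. There the terms of $D_\ell(x,a)$ vanish to order at least three. So the point is not a node, and it is smooth only if $b$ has a simple root.

The product of the $2g$ critical values of $D_\ell(x,a(y))-b(y)$ on $\bC^2$ is a modular form of weight $2g\ell m$. It vanishes only at singular fibers. By the Morse lemma, a node contributes $k_e$ to its order of vanishing.
\end{proof}

\section{Comparison with the Veech-Ward-Bouw-M\"oller curves}

If $2m<\ell$, then $a$ is independent of $y$. So the following proposition gives the first case of Theorem \ref{T:BM}.

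\begin{prop}\label{P:BM}
If $a$ is independent of $y$, then $(X,\omega)$ generates $\T(\ell,m)$.
\end{prop}

\begin{proof}
Work near a cusp, where $a\ne0$ by Lemma \ref{L:cusp}. The dihedral cover is the curve $Y$ given by $\xi^\ell+(a/\xi)^\ell=b(y)$. It has two points at infinity.

The forms $\zeta^jdz_++\zeta^{-j}dz_-$ of \eqref{E:zpm} are pullbacks of $\omega$, under maps that send both points at infinity to $\infty$. So the periods of $dz_\pm$, including those between the two points at infinity, are linear in $\tau$. Apply Lemma \ref{L:wave} to $z_+$ and $-z_-$, with $f=\xi'/\xi$ and $Q=0$.

On the affine part of $Y$, the form $dz_+=\ell\,d\xi/b'(y)$ has no zeros, and $f$ has no zeros or poles. At the points at infinity, where $f=0$ or $\infty$, expansion in fractional powers of $f$ gives $\Sigma=O(f^2)$. So $\Sigma/f^2$ is holomorphic, and hence constant, on each fiber.

The critical points of $f$ lie over those of $b$. Write the critical values of $b$ as $2a^{\ell/2}\cos\phi_i$, so that $f^\ell=e^{\pm2\sqrt{-1}\phi_i}$ at the corresponding points. By Lemma \ref{L:wave}, $\dot\phi_i^2$ does not depend on $i$. Thus $\phi_i=\pm\phi_1+\text{const}$.

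Choose $\phi_1$ to correspond to a node with $k_e=k$. Then $\phi_1$ tends to a multiple of $\pi$, and differs from its limit by a quantity of exact order $q^{k/2}$. On the other hand, each $\cos\phi_i$ is constant modulo $q^k$. This is because the derivative of a critical value is the value of $\dot b$ at the critical point. Hence every $\phi_i$ tends to a multiple of $\pi$, and all critical values of $b$ agree up to sign.

At the cusp, all critical points of $b$ are now node values, so they are simple. Therefore $b^2-4a^\ell\cos^2\phi_1$ is a quadratic polynomial times $b'^2$. This is the Chebyshev differential equation, so $b=D_m(y,\lambda)$ for some $\lambda$.

By analytic continuation the same holds at the cone point. After scaling, that point is $x^\ell=D_m(y,1)$ with $\omega=x\,dy/D_m(y,1)$. This is the generator of $\T(\ell,m)$ given in \cite[Theorem 6.1]{W}. To see this, substitute $u=2-y^2$ there, and replace the other coordinate by a multiple of $x$ if $m$ is odd, or of $xy$ if $m$ is even.
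\end{proof}

\section{Totally split curves}\label{S:constant}

In this section the curve is totally split and $(\ell,m)\ne(5,3)$. We prove that $a$ is independent of $y$. With Proposition \ref{P:BM}, this completes the proof of Theorem \ref{T:BM}.

\subsection{A second eigenform.}
By Proposition \ref{P:global}, the holomorphic forms $y^j\omega_i$ split the Hodge bundle as the sum of the $N^o$, with $o$ running over the gaps. By uniqueness of the Harder-Narasimhan filtration, the Hodge line bundles of the rank two summands of $H^1$ have these same distinct degrees. So the summands are irreducible and pairwise nonisomorphic, and $\Theta$ is a scalar on each.

In the $\Theta$--eigenspace of $\omega$, the two largest degrees belong to $\omega$ and $y\omega$. Hence one summand has its Hodge line spanned by $(y-y_*)\omega$, where $y_*$ is a modular form of weight $\ell$.

Let $\Delta$ be the Wronskian of the two basic periods of this form. It is a modular form of weight $2\ell$. It is nonzero at the cusps, since the summand degenerates at each of them. Put
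\[
f=(y-y_*)/\sqrt\Delta .
\]
The periods of $f\omega$ have constant Wronskian, so they satisfy an equation $\ddot c=-Qc$. We apply Lemma \ref{L:wave} to $\omega$ and $f\omega$.

\begin{lem}
The function $\Sigma$ is a polynomial in $f$ of degree at most two. At a cusp, $Q$ and the coefficients of $\Sigma$ are $O(q^k)$.
\end{lem}

\begin{proof}
The only pole of $\Sigma$ is at $\infty$. Expanding there in fractional powers of $1/f$ gives $\Sigma=O(f^2)$. The same expansion shows that $\Sigma\omega=(f\ddot z-\ddot u-Qu)\,df$ is a $\Theta$--eigenform with the same eigenvalue as $\omega$. So it is a combination of the $y^j\omega_1$ and $y^j\omega_{\ell-1}$. The latter cannot occur, because $\omega_{\ell-1}/\omega$ has a pole of order $(\ell-2)m>2\ell$.

By Section \ref{SS:cusps}, $y_*$ and $\Delta$ are constant modulo $q^k$, and $Q=O(q^k)$. The coefficients of $z$ and $u$ as series in $1/f$ are then constant modulo $q^k$ as well, which gives the claim for $\Sigma$.
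\end{proof}

\begin{prop}\label{P:moduli}
At each cusp, all the $k_e$ are equal.
\end{prop}

\begin{proof}
Rescale $\tau$ so that dots mean $q\,\partial_q$. Write $\Sigma=\sigma(f)q^k+\cdots$ and $Q=Q_1q^k+\cdots$. We regard $a,b,\Pi$ as polynomials in $f$, and primes now denote $f$--derivatives, except in $\xi'$.

The cusp fiber has $g$ nodes, so it has $m-1$ node values. The two remaining roots of $\Pi$ are either both simple or form one rotation value. In either case the nearby roots are constant modulo $q^k$; for a rotation value this follows from $b=\pm2a^{\ell/2}$. They are critical values of $f$, so by Lemma \ref{L:wave}, $\sigma$ vanishes at their limits.

Near a node value $f_e$, write the two roots of $\Pi$ as $f_0\pm\delta$, where
\[
f_0=f_e+f_1q^k+\cdots,\qquad \delta^2=\delta_1q^k+\cdots .
\]
Lemma \ref{L:wave} gives $(\dot f_0\pm\dot\delta)^2=\Sigma(f_0\pm\delta)$. Adding and subtracting these two equations, we get
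\begin{equation}\label{E:char}
k^2\delta_1=4\sigma(f_e),\qquad kk_ef_1=\sigma'(f_e).
\end{equation}
So $k_e=k$ exactly when $\sigma(f_e)\ne0$. In particular $\sigma$ is not identically zero. If $\Pi$ has two simple roots, they exhaust the roots of $\sigma$, and the proposition follows. We finish by showing that a rotation value cannot occur.

\emph{A relation at the nodes.} Suppose $k_e=k$. Near $f_e$, write $\xi=\sqrt a\,e^{\sqrt{-1}\phi}$ and $\xi'=\sqrt a\,e^{-\sqrt{-1}\phi}$ with $\phi$ small. The branches of $\omega$ are
\[
a^{(1-\ell)/2}\,\frac{\sin(\phi+2\pi j/\ell)}{\sin\ell\phi}\,dy .
\]
For $j\ne0$, the part that is odd in $\phi$ is a multiple of
\[
a^{(1-\ell)/2}\frac{\cos\phi}{\sin\ell\phi}\,df=\frac{h(f)\,df}{\sqrt{(f-f_0)^2-\delta^2}},
\]
with $h$ holomorphic and nonzero. Around the vanishing cycle, the ratio of the periods of $f\omega$ and $\omega$ is therefore $f_0+\frac12\delta^2(h'/h)(f_0)+O(\delta^4)$. The period of $\omega$ is constant, so this ratio satisfies $\ddot c=-Qc$. Its $q^k$ term, combined with \eqref{E:char}, gives $\sigma'+2\sigma h'/h+Q_1f=0$ at $f_e$.

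On the cusp fiber $\phi$ has a simple zero at $f_e$, so $2h'/h=(1-\ell)a'/a-\phi''/\phi'$ at that point. Thus
\begin{equation}\label{E:node}
(1-\ell)\frac{a'}{a}-\frac{\phi''}{\phi'}+\frac{\sigma'+Q_1f}{\sigma}=0\qquad\text{at }f=f_e .
\end{equation}

\emph{Rotation values.} Suppose that $f_R$ is a rotation value. On the cusp fiber $\Pi$ is then a square, so $\xi^\ell$ and $\xi'^\ell$ are polynomials. The function $\phi'$ is a multiple of the logarithmic derivative of $\xi^\ell/\xi'^\ell$. It has a simple pole at each of the $n$ distinct roots of $a$ and a simple zero at infinity, so it has $n-1$ finite zeros.

Since $a(f_R)=\sigma(f_R)=0$, clearing denominators in \eqref{E:node} gives a polynomial of degree at most $2n-1$. It vanishes at all node values but at most one, so it has at least $m-2$ roots. We have $n<2m/\ell$, and for $(\ell,m)\ne(5,3)$ this implies $2n\le m-2$. So \eqref{E:node} holds identically.

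The sum of its first two terms has a negative residue at every root of $a$ and at every finite zero of $\phi'$. All these points must then be roots of $\sigma$. There are at most two of them, so $n=1$.

Thus $\xi^\ell$ and $\xi'^\ell$ are monomials in $y-y_R$, where $y_R$ is the $y$--coordinate of the rotation value. Their sum $b$ has degree $m$ and a simple root there, so the exponents are $m$ and $1$. Their product is $a^\ell$, so $\ell\mid m+1$ and $m\ge4$. With $s^\ell=y-y_R$, the stable form is
\[
\omega=\frac{s^m-\kappa s}{s^{\ell m}-\kappa^\ell s^\ell}\,\ell s^{\ell-1}ds,\qquad\kappa\neq0 .
\]
Multiplying $s$ by an $(m-1)$st root of unity multiplies $\omega$ by the same root. As $m-1\ge3$, the residues of $\omega$ do not all lie on one real line. This is impossible, because they are the periods of parallel cylinders.
\end{proof}

\begin{prop}
The polynomial $a$ is independent of $y$.
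\end{prop}

\begin{proof}
Suppose that $a$ has generic degree $d\ge1$. The bracket
\[
2\ell\,\Delta\,\dot a_d-(2m-d\ell)\,a_d\,\dot\Delta
\]
is a modular form of weight $2\rho+2\ell+2m-d\ell=2\ell m-d\ell$. It vanishes to order at least $k$ at each cusp. Each cusp has $g$ nodes, so Proposition \ref{P:moduli} and Lemma \ref{L:cusp} show that the numbers $k$ add up to $2\ell m\deg N$. This exceeds the degree of the bracket, so the bracket is zero. Hence $a_d$ is a constant multiple of $\Delta^{(2m-d\ell)/2\ell}$.

Now expand $z=z_++z_-$ at infinity. By \eqref{E:zpm}, the leading terms are $c_\pm f^{-\nu_\pm}$, where
\[
\nu_+=\rho/\ell>1,\qquad \nu_-=\nu_++(2m-d\ell)/\ell>\nu_+ ,
\]
and $c_+$, $c_-$ are constant multiples of $\Delta^{-\nu_+/2}$ and $a_d\Delta^{-\nu_-/2}$. By the previous paragraph, $c_+$ and $c_-$ are proportional.

The exponents occurring in $z_+$ and in $z_-$ lie in different classes modulo $\bZ$. So each of $z_\pm$ satisfies \eqref{E:wave}. If $\Sigma_2$ is the coefficient of $f^2$ in $\Sigma$, the leading terms give
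\[
\ddot c_\pm/c_\pm=\nu_\pm(\nu_\pm-1)\Sigma_2-\nu_\pm Q .
\]
The two left sides are equal. Eliminating $\Sigma_2$, we find
\begin{equation}\label{E:final}
\frac{\ddot c_+}{c_+}=-\frac{\nu_+\nu_-}{\nu_++\nu_--1}\,Q .
\end{equation}

The form $\Delta$ has positive weight and is nonzero at the cusps, so it vanishes at some interior point $\tau_0$. Let $2j>0$ be its order there. Some period of $(y-y_*)\omega$ is nonzero at $\tau_0$, so some period of $f\omega$ has order $-j$. Hence $-Q\sim j(j+1)(\tau-\tau_0)^{-2}$. On the other hand, $c_+$ has order $-j\nu_+$. Comparing double poles in \eqref{E:final} gives
\[
j\nu_++1=\frac{\nu_-}{\nu_++\nu_--1}\,(j+1).
\]
Since $\nu_+>1$, the left side is greater than $j+1$ and the right side is smaller. This is a contradiction.
\end{proof}

\section{Rotations of order nine}\label{S:nine}

\begin{proof}[\textbf{\emph{Proof of Proposition \ref{P:nine}.}}]
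Let $r$ be an automorphism of order nine. The quotient by $r^3$ has genus zero, so $X$ has an equation $x^3=b(y)$ with $b$ squarefree and $3\nmid\deg b$. The map $r$ rotates the $y$--line with order three. We may therefore assume that $b=y\,b_0(y^3)$ has degree $3n+1$, and that
\[
r^*x=\zeta x,\qquad r^*y=\zeta^3y,\qquad \omega=dy/x^2,\qquad r^*\omega=\zeta\omega,
\]
where $\zeta$ is now a primitive ninth root of unity. Here $\rho=2g-1=6n-1$. Let $p$ be the point $(0,0)$.

The class of $\bar\omega$ has eigenvalue $\zeta^{-1}$. It is thus represented by a form $R\omega$ with $R=(x/y)\,G(y^3)$ and $G$ a nonzero polynomial. The function $R$ has at most a double pole at $p$, and a pole of order $c=3n-2+9\deg G$ at $\infty$. The exact forms $d(x^2y^{3i-1})$, $i\ge0$, have the same shape, with $c=2\rho+9i$. Subtracting multiples of them, we may assume that
\[
c=2\rho-9l,\qquad 1\le l\le n .
\]

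Remove from the formal Teichm\"uller disc the section $\infty$ and a section through $p$. By Lemma \ref{L:moser}, what remains is the constant curve $X\setminus\{\infty,p\}$ with the form $(1+\tau R)\omega$. Choose $t$ at $\infty$ with $\omega=d(t^\rho)$. A local parameter along the section $\infty$ is then
\[
w=t\bigl(1+\tau(\beta t^{-c}+\cdots)\bigr)^{1/\rho},\qquad\beta\neq0,
\]
where the dots are higher powers of $t$.

Let $du_0$ and $du'$ be holomorphic forms on $X$ that lie in different eigenspaces of $\Theta=r^*+(r^*)^{-1}$, with $du'$ divisible by $y$. Suppose that their primitives at $\infty$ begin with $t^o$ and $t^{o'}$. Since $\Theta$ persists, $du_0$ extends to a family $\sum\tau^jdu_j$ of holomorphic forms in its own eigenspace. Each $du_j$ then has cup product zero with $du'$.

At $p$, the function $\sum\tau^ju_j$ is a power series in a primitive of $(1+\tau R)\omega$. So $u_j$ has a pole of order at most $j$ there, while $du'$ vanishes to order at least three. Hence only $\infty$ contributes to the cup product, and
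\[
\Res_\infty u_j\,du'=0\qquad\text{for } j\le3 .
\]
At $\infty$, the function $\sum\tau^ju_j$ is a power series in $w$ with no constant term. If $o\le c$, it follows that $u_j$ begins with $\binom{o/\rho}{j}\beta^jt^{o-jc}$. This coefficient is nonzero when $0<o<\rho$. We therefore reach a contradiction if also $o+o'=jc$ with $j\le3$. It remains to choose the two forms.

If $l<n$, take $du_0$ and $du'$ to be multiples of $y^i\omega$ and $y^{i'}\omega$. Here $i$ and $i'$ are the integers closest to $3l/2$, one on each side, that are not divisible by three. They lie between $1$ and $2n-1$, so both forms are holomorphic. The $r^*$--eigenvalues are $\zeta^4$ and $\zeta^7$, and $o+o'=2\rho-9l=c$. This gives a contradiction with $j=1$.

If $l=n$, then $c=3n-2$. Take multiples of $x\omega$ and $y\omega$, whose $r^*$--eigenvalues are $\zeta^2$ and $\zeta^4$. Then $o=c$ and $o'=2c$, which gives a contradiction with $j=3$.
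\end{proof}

\end{document}
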